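\documentclass[prd,nofootinbib,preprint,aps]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{The black hole graviton laser above threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A laser needs a gain that exceeds its losses and a pump that keeps it running. We show that a rotating black hole and an ultralight scalar supply both, although not through orbiting gravitons. Let $\alpha$ be the gravitational fine structure constant and $m$ the lowest superradiant azimuthal number. For $m\ge3$ and small $\alpha$, the cloud lases on the line $|m+1,m,m\rangle\to|m,m-1,m-1\rangle$ once its mass fraction reaches a threshold proportional to $\alpha^{4m-8}$. We give this threshold in closed form. It is lower, by a factor of order $\alpha^2$, than that of the mass quadrupole lines considered before. In the rate equations for any finite set of levels, we prove that this pair is selected whatever the initial populations, and that every other level empties. The cloud is then clamped at threshold and never saturates. The hole emits a sustained line of mean power proportional to $\alpha^{8m}$, and its spin follows a logistic law. For $m\ge4$, power counting shows that the lasing state survives the self-gravity of the cloud as $\alpha\to0$.
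\end{abstract}

\maketitle

\section{Introduction}

An ultralight boson bound to a black hole has a hydrogen-like spectrum, and superradiance fills some of its excited levels with an enormous number of particles. Dupuis and Paranjape \cite{DP} proposed that this inverted medium amplifies gravitons. They let the gravitons circle the photon sphere while stimulating transitions to the ground state, and estimated a gain per unit length of $0.003/R_S$, where $R_S$ is the Schwarzschild radius. They did not compare this gain with the losses. Stimulated emission from clouds has since been studied in \cite{Liu,An}. The closest work to ours is that of Lyu, Cai and Liu \cite{LCL}, who include the absorption of the lower level by the hole. They consider mass quadrupole lines in a cloud that has already saturated, with the pump switched off. They find that the $|322\rangle$ and $|433\rangle$ clouds are below threshold, and that the $|544\rangle$ cloud can discharge in a single pulse.

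Here we leave the pump on and let all the levels compete. The winning line is not a mass quadrupole line. It is a weaker line, of current quadrupole and mass octupole type, whose lower level is absorbed much more slowly. Superradiance feeds the upper level, graviton emission moves the bosons to the lower level, and the horizon removes them. This cycle runs for as long as the hole has spin to give. Our results are the threshold, Eq.~\eqref{threshold}, the proof that this line is the only one to survive, and the output and spin-down laws, Eqs.~\eqref{power} and \eqref{spindown}. To our knowledge these are new.\footnote{The rate equations we use were written for two superradiant levels in \cite{ABH}. Transitions of the type we need appear in recent numerical evolutions \cite{CSW,lines}, and Ref.~\cite{CSW} found that through them an existing cloud can block the growth of the next one. That a lossy channel can hold a cloud below saturation is known for self-interacting scalars \cite{Gruzinov,BGLS}.} They hold at leading order in the coupling, and we set $\hbar=c=1$.

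\section{Gravitons}

Let the hole have mass $M$ and the boson mass $\mu$, with $\alpha=GM\mu\ll1$. The photon sphere cannot serve as the cavity, for two reasons.

First, it leaks. A wave packet near $r=3GM$ loses intensity at the Lyapunov rate of the circular null orbit \cite{Cardoso},
\begin{equation}
\frac{1}{3\sqrt3\,GM}\approx\frac{0.38}{R_S}.
\end{equation}
This is more than a hundred times the gain estimated in \cite{DP}. Second, the orbiting modes have $GM\omega\approx l/3\sqrt3$ with $l\ge2$, whereas transitions between bound levels have $GM\omega\lesssim\alpha^3/2$.

The emitted gravitons therefore have wavelengths larger than the cloud by a factor of order $1/\alpha$, and they leave at once. We describe them by flat space multipole modes. Any feedback must come from the coherence stored in the medium.

\section{Lasing medium}

We label the levels of a free scalar by $i=(n,l,m_i)$. Their size is set by the Bohr radius $1/\mu\alpha$, their energies are $\mu(1-\alpha^2/2n^2)$, and the splittings within a shell are $O(\mu\alpha^4)$. We write $N_i$ for the occupation numbers and $q_i=\mu N_i/M$ for the mass fractions.

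Let $\Omega_H=s\mu$ be the angular velocity of the horizon. We fix an integer $m$ and take
\begin{equation}
\frac1m<s<\frac1{m-1},\label{window}
\end{equation}
so that a level is superradiant if $m_i\ge m$ and is absorbed otherwise. For $m\ge2$ the hole rotates slowly, with dimensionless spin $a_*\simeq4\alpha s$ and angular momentum $S=GM^2a_*$. In this limit the known growth rates \cite{Detweiler,BCST} become $\dot N_i=\Gamma_iN_i$, with
\begin{equation}
\Gamma_i=c_{nl}\,(m_is-1)\,\mu\alpha^{4l+5},\qquad
c_{nl}=\frac{2^{4l+4}\,(n+l)!\,(l!)^4}{n^{2l+4}\,(n-l-1)!\,[(2l)!\,(2l+1)!]^2}.\label{rates}
\end{equation}
We abbreviate $c_l=c_{l+1,l}$. Two levels will be special,
\begin{equation}
u=(m+1,m,m),\qquad d=(m,m-1,m-1).
\end{equation}
The first is pumped and the second is absorbed, at the rates
\begin{equation}
\Gamma=c_m(ms-1)\,\mu\alpha^{4m+5},\qquad
\gamma=c_{m-1}\big(1-(m-1)s\big)\,\mu\alpha^{4m+1}.
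\end{equation}
If $u$ took up all the angular momentum available in the window \eqref{window}, it would saturate at
\begin{equation}
q_{\rm sat}=\frac{4\alpha^2}{m^2(m-1)}.\label{sat}
\end{equation}

\section{Interaction Hamiltonian}

A long wave couples to the atom through its electric and magnetic tidal fields \cite{Thorne,GR},
\begin{equation}
H_{\rm int}=-\tfrac12I_{ab}E_{ab}+\tfrac23J_{ab}B_{ab}-\tfrac16I_{abc}\,\partial_cE_{ab}+\cdots .
\end{equation}
At Newtonian order $I_{ab}=\mu x_{\langle a}x_{b\rangle}$, $I_{abc}=\mu x_{\langle a}x_bx_{c\rangle}$ and $J_{ab}=x_{\langle a}\hat L_{b\rangle}$, where the brackets denote the symmetric trace-free part. This form includes the stresses of the binding field. The spontaneous rate for a transition of frequency $\omega$ is
\begin{equation}
A_{i\to j}=G\left[\frac25\,\omega^5|I_{ab}|^2+\frac{32}{45}\,\omega^5|J_{ab}|^2+\frac{2}{189}\,\omega^7|I_{abc}|^2+\cdots\right],\label{multipole}
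\end{equation}
where the moments are evaluated between $i$ and $j$. Every higher multipole adds a non-negative term.

Between different shells $\omega\sim\mu\alpha^2$. A mass multipole of order $L$ then gives $NA\sim q\mu\alpha^{2L+3}$, and a current multipole gives $NA\sim q\mu\alpha^{2L+5}$. Hence
\begin{equation}
NA=O(q\mu\alpha^7)\ \ \text{always},\qquad NA=O(q\mu\alpha^{17})\ \ \text{within a shell}.\label{scaling}
\end{equation}

Bose enhancement makes the number of transitions per unit time $A_{i\to j}N_i(N_j+1)$. For large occupation numbers the populations obey \cite{ABH}
\begin{equation}
\dot N_i=N_i\Big(\Gamma_i+\sum_jK_{ij}N_j\Big),\qquad K_{ij}=A_{j\to i}-A_{i\to j}.\label{LV}
\end{equation}
Spontaneous emission only provides the seeds. We keep an arbitrary finite set of levels that contains $u$ and $d$. Equation~\eqref{LV} is our model, and we examine what it omits in Sec.~\ref{other}.

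\section{Emission rate and cross section}

The levels $u$ and $d$ have opposite parity, so the mass quadrupole does not connect them. In Bohr units, with $w=x+iy$ and $\rho=|w|$, the nodeless wave functions are
\begin{equation}
\psi_l=\frac{w^l\,e^{-r/(l+1)}}{\sqrt\pi\;l!\,(l+1)^{l+2}}.
\end{equation}
All the matrix elements follow from
\begin{equation}
\int\rho^{2m}e^{-\beta r}\,d^3x=\pi\,m!\,(m+1)!\left(\frac2\beta\right)^{2m+3},\qquad\beta=\frac1m+\frac1{m+1}.\label{integral}
\end{equation}
In particular
\begin{equation}
D\equiv\langle d|\bar w|u\rangle=\frac{2^{2m+3}\,m^{m+3}(m+1)^{m+2}}{(2m+1)^{2m+3}}.
\end{equation}

The only component of the current quadrupole that contributes is $J_{xz}-iJ_{yz}=\frac12(\bar w\hat L_z+z\hat L_-)$. Since $[\hat L_-,z]=\bar w$ and $\langle d|\hat L_-=0$, its matrix element is $\frac12(m-1)D$. Thus
\begin{equation}
|J_{ab}|^2=\tfrac14(m-1)^2D^2.\label{current}
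\end{equation}

For the octupole we use $|I_{abc}|^2=(8\pi/35)\mu^2|\langle d|r^3Y_{3,-1}|u\rangle|^2$, with $r^3Y_{3,-1}=\frac18\sqrt{21/\pi}\,\bar w(4r^2-5\rho^2)$. Inserting $r^2$ in Eq.~\eqref{integral} multiplies it by $(2m+3)(2m+4)/\beta^2$, and inserting $\rho^2$ multiplies it by $(2m+2)(2m+4)/\beta^2$. This gives
\begin{equation}
|I_{abc}|^2=\frac{3\mu^2}{40}\left[\frac{4(m-1)(m+2)D}{\beta^2}\right]^2.
\end{equation}

The frequency of the line is
\begin{equation}
\omega=\frac{2m+1}{2m^2(m+1)^2}\,\mu\alpha^2,
\end{equation}
and Eq.~\eqref{multipole} yields $A\equiv A_{u\to d}=a_mG\mu^3\alpha^8$, where
\begin{equation}
a_m=\frac{(m-1)^2}{315}\left[56+\left(\frac{m+2}{2m+1}\right)^2\right]\frac{2^{4m+1}\,m^{2m-4}(m+1)^{2m-6}}{(2m+1)^{4m+1}}.\label{am}
\end{equation}
The two terms in the square bracket are the current quadrupole and the octupole. As checks, $a_3=5.5\times10^{-7}$ agrees with the $433\to322$ rate quoted in \cite{CSW}, and the large $m$ limit $5/(28m^9)$ is the classical emission of a circular orbit in its first harmonic.

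We will also need the other lines that involve $u$. By the Wigner--Eckart theorem, the rate between $u$ and $(n,l,m_i)$ through a multipole of order $L$ depends on $m_i$ only through \cite{Edmonds}
\begin{equation}
\begin{pmatrix}m&l&L\\ m&-m_i&m_i-m\end{pmatrix}^2\propto\frac{(l+m_i)!\,(L+m-m_i)!}{(l-m_i)!\,(L-m+m_i)!}.\label{threej}
\end{equation}
This is nonzero whenever the triangle rule holds and $|m_i-m|\le L$.

To see how a line amplifies, let its upper level hold $N$ bosons. Let $\hat b$ annihilate a boson in its lower level, which is absorbed at a rate $\gamma'$. The resonant interaction is $\sqrt N\sum_k(\eta_k\hat a_k^\dagger\hat b^\dagger+{\rm h.c.})$, and the spontaneous rate is $A'=2\pi\sum_k|\eta_k|^2\delta(\omega_k-\omega)$. Eliminating the graviton modes $\hat a_k$ in the usual way \cite{GC} gives, for the mean fields,
\begin{equation}
\dot b^*=\tfrac12(g-\gamma')\,b^*+i\sqrt g\,a_{\rm in},\qquad a_{\rm out}=a_{\rm in}-i\sqrt g\,b^*,\qquad g=NA'.
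\end{equation}
A plane wave detuned by $\delta$ is therefore amplified with the cross section
\begin{equation}
\sigma=\frac{4\pi^2p}{\omega^2}\left(\left|\frac{a_{\rm out}}{a_{\rm in}}\right|^2-1\right)=\frac{4\pi^2p}{\omega^2}\,\frac{\gamma'g}{\delta^2+(\gamma'-g)^2/4}.
\end{equation}
Here $p$ is the probability per solid angle of emission into the direction and polarization of the wave.

For $g\ll\gamma'$ we have $\int\sigma\,d\delta/\omega=8\pi^3pNA'/\omega^3$, which is of order $NG$ for a mass quadrupole line. The Planck area cross section of \cite{DP} is thus the integrated strength of the line. The peak of the line diverges at $g=\gamma'$, and beyond this point the output grows with no input. This is the lasing condition, also obtained in \cite{LCL}.

\section{Gain}\label{gain}

The transitions to the ground state used in \cite{DP} never meet this condition. Their gain is $O(q\mu\alpha^7)$, while the loss is of order $\mu\alpha^5$. Nor can the cloud $u$ lase if $m\le2$ and $q_u\ll1$. Levels below it with $l=0$ fail for the same reason. Those with $l=1$ in a lower shell have gain $O(q_u\mu\alpha^9)$ and loss of order $\mu\alpha^9$. Those in the same shell have gain $O(q_u\mu\alpha^{17})$ and loss at least of order $\mu\alpha^{13}$.

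From now on let $m\ge3$. The line $u\to d$ has gain $a_mq_u\mu\alpha^9$. It reaches threshold at $N_u^*=\gamma/A$, that is, at
\begin{equation}
\boxed{\;q_u^*=\frac{c_{m-1}}{a_m}\,\big(1-(m-1)s\big)\,\alpha^{4m-8}.\;}\label{threshold}
\end{equation}
This is below $q_{\rm sat}$ by a factor of order $\alpha^{4m-10}$. The emission balances the pump when $d$ holds $N_d^*=\Gamma/A$ bosons, so $q_d^*\sim\alpha^{4m-4}$.

We set $N_i^*=0$ for the other levels and define their net loss in this state,
\begin{equation}
\lambda_i=-\Gamma_i-K_{iu}N_u^*-K_{id}N_d^*.
\end{equation}
By construction $\lambda_u=\lambda_d=0$. We now show that every other $\lambda_i$ is positive for small $\alpha$.

\emph{Absorbed levels, $m_i\le m-1$.} A level above $u$ receives no bosons, so $\lambda_i\ge|\Gamma_i|$. A level below $d$ has $l\le m-1$, so its loss is at least of order $\mu\alpha^{4m+1}$. By Eq.~\eqref{scaling} it gains only $O(\mu\alpha^{4m+3})$ from $d$, which we can neglect. It remains to bound the gain from $u$, and there are three cases.

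\begin{enumerate}
\item If $l\le m-2$, the gain is $O(\mu\alpha^{4m-1})$ and the loss is at least of order $\mu\alpha^{4m-3}$. This case includes the lines of \cite{LCL}, whose threshold is therefore higher than \eqref{threshold} by a factor of order $\alpha^{-2}$ or more.

\item If $n=m+1$, the gain is $O(\mu\alpha^{4m+9})$ and the loss is at least of order $\mu\alpha^{4m+5}$.

\item Otherwise $i=(m,m-1,m-\Delta)$ with $\Delta\ge2$, and the gain and loss can be of the same order. Since $ms>1$, the loss is
\[
\gamma\left[1+\frac{(\Delta-1)s}{1-(m-1)s}\right]>\Delta\,\gamma .
\]
Relative to $\Delta=1$, Eq.~\eqref{threej} multiplies the current quadrupole rate by $2/(m-1)$ for $\Delta=2$. It multiplies the octupole rate by $5/(m-1)$ for $\Delta=2$, and by $15/[(m-1)(2m-3)]$ for $\Delta=3$. All other contributions vanish at this order. By Eq.~\eqref{am} the octupole makes up less than $1/57$ of $A$. The gain is therefore less than $1.03\,\gamma$, which is less than the loss.
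\end{enumerate}
In every case $\lambda_i$ is positive and at least of order $|\Gamma_i|$.

\emph{Superradiant levels, $m_i\ge m$.} Apart from $u$, these have $n\ge m+2$. They lie above both $u$ and $d$, so $\lambda_i\ge N_u^*A_{i\to u}-\Gamma_i$. We must show that the decay into $u$ is not suppressed by a vanishing matrix element.

We keep a single multipole in each case. For $l\ge m+2$ it is the mass multipole of order $l-m$. For $l=m+1$ it is the current quadrupole, and for $l=m$ it is the mass quadrupole. The angular factors are nonzero by Eq.~\eqref{threej}, together with parity for the mass multipoles and Eq.~\eqref{current}, with $m\to m+1$, for the current quadrupole.

The radial integrals are derivatives of the Laplace transform of a Laguerre polynomial,
\begin{equation}
F(z)=\int_0^\infty r^{l+1}e^{-zr}R_{nl}(r)\,dr\propto\frac{(z-1/n)^{n-l-1}}{(z+1/n)^{n+l+1}},
\end{equation}
taken at $z=1/(m+1)$. There $F\ne0$, because $n\ne m+1$. This function obeys
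\begin{equation}
(z^2-n^{-2})\,F'=2\big[1-(l+1)z\big]F.\label{ode}
\end{equation}
For $l>m$ the radial integral is $-F'$, which is nonzero by Eq.~\eqref{ode}. For $l=m$ it is $-F'''$. In that case $F'=0$, and differentiating Eq.~\eqref{ode} twice gives $F'''=8F/(z^2-n^{-2})^2\ne0$.

It follows that $N_u^*A_{i\to u}$ is at least of order
\begin{equation}
\mu\alpha^{4m-1}\ \ (l=m),\qquad\mu\alpha^{4m+1}\ \ (l=m+1),\qquad\mu\alpha^{2m+2l-5}\ \ (l\ge m+2).\label{drain}
\end{equation}
Each of these is much larger than $\Gamma_i\sim\mu\alpha^{4l+5}$. Hence $\lambda_i>0$ for all $i\ne u,d$, once $\alpha$ is small enough.

\section{Mode selection}

These inequalities fix the late time behaviour for all initial data. We use the relative entropy function that is standard for antisymmetric Lotka--Volterra systems. It was applied to the selection of condensates in \cite{Knebel}; see also \cite{Vorberg}. At fixed $s$, let
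\begin{equation}
V=\sum_iN_i-N_u^*\ln N_u-N_d^*\ln N_d .
\end{equation}
Equation~\eqref{LV} can be written as $\dot N_i=N_i[-\lambda_i+\sum_jK_{ij}(N_j-N_j^*)]$. Because $K$ is antisymmetric,
\begin{equation}
\dot V=\sum_i(N_i-N_i^*)\frac{\dot N_i}{N_i}=-\sum_{i\ne u,d}\lambda_iN_i\le0 .
\end{equation}

Take any initial populations with $N_u,N_d>0$. Since $V$ cannot increase, every $N_i$ stays bounded, and $N_u$ and $N_d$ stay bounded away from zero. Since $V$ is bounded below, $\int_0^\infty N_i\,dt$ is finite for $i\ne u,d$. The derivatives $\dot N_i$ are bounded too, so these $N_i$ tend to zero.

Up to integrable terms, the remaining equations are
\begin{equation}
\frac{d\ln N_u}{dt}=\Gamma-AN_d,\qquad\frac{d\ln N_d}{dt}=AN_u-\gamma .\label{two}
\end{equation}
The quantities $\ln N_u$, $\ln N_d$ and $N_u$ are bounded, so their derivatives have zero long time average. This gives
\begin{equation}
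\langle N_u\rangle=\frac\gamma A,\qquad\langle N_d\rangle=\frac\Gamma A,\qquad A\langle N_uN_d\rangle=\frac{\gamma\Gamma}{A}.\label{averages}
\end{equation}

We have proved the following. \emph{Fix $m\ge3$, a value of $s$ in the window \eqref{window}, and a finite set of levels containing $u$ and $d$. For sufficiently small $\alpha$, in every solution of Eq.~\eqref{LV} with $N_u,N_d>0$, all the other levels empty. The mean mass of the cloud $u$ is the threshold mass \eqref{threshold}, and gravitons are emitted on the line $u\to d$ at the mean rate $\gamma\Gamma/A$.}

\section{Output}

Each graviton carries energy $\omega$, so the mean luminosity is
\begin{equation}
\boxed{\;\langle P\rangle=\frac{2m+1}{2m^2(m+1)^2}\,\frac{c_mc_{m-1}}{a_m}\,(ms-1)\big(1-(m-1)s\big)\,\frac{\alpha^{8m}}{G}.\;}\label{power}
\end{equation}

The output is steady if the populations start at $N^*$, and in general it is a train of pulses. With $\xi=\ln(N_u/N_u^*)$ and $\zeta=\ln(N_d/N_d^*)$, Eq.~\eqref{two} conserves
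\begin{equation}
\gamma\,(e^\xi-1-\xi)+\Gamma\,(e^\zeta-1-\zeta).
\end{equation}
Suppose that $d$ holds only a microscopic seed when $u$ first crosses threshold. The conserved quantity is then close to $\Gamma\Lambda$, with $\Lambda=\ln N_d^*$. Since $\Gamma/\gamma\sim\alpha^4$, we can take $\Gamma\Lambda\ll\gamma$. The cloud overshoots the threshold only by the fraction $\xi_{\max}=(2\Lambda\Gamma/\gamma)^{1/2}$. Between pulses $\xi$ climbs from $-\xi_{\max}$ to $\xi_{\max}$ at the rate $\Gamma$, so the pulses are spaced by $(8\Lambda/\Gamma\gamma)^{1/2}$. Their peak power is about $\Lambda\langle P\rangle$.

The hole gives $m$ units of angular momentum to each boson created in $u$, and recovers $m-1$ from each boson absorbed from $d$. By Eq.~\eqref{averages},
\begin{equation}
\langle\dot S\rangle=-m\Gamma\langle N_u\rangle+(m-1)\gamma\langle N_d\rangle=-\frac{\gamma\Gamma}{A}.
\end{equation}
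The mass of the hole changes only by a fraction $O(\alpha^4)$ across the window. With $S=4\alpha GM^2s$ we find $\dot s=-(ms-1)(1-(m-1)s)/\tau$, whose solution is
\begin{equation}
\boxed{\;\frac{ms-1}{1-(m-1)s}\propto e^{-t/\tau},\qquad\frac1\tau=\frac{c_mc_{m-1}}{4a_m}\,\mu\alpha^{8m-5}.\;}\label{spindown}
\end{equation}
This step treats the spin adiabatically, which is consistent because $\Gamma\tau\sim\alpha^{10-4m}$ is large. It requires $\Gamma\tau\gg\Lambda$, and $s$ away from the ends of the window. Without the laser the spin-down would take a time of order $\Gamma^{-1}\ln N$. The blocking found in \cite{CSW} corresponds to the end point $\gamma=0$ of Eq.~\eqref{two}, with $N_d>\Gamma/A$.

\section{Other processes}\label{other}

The self-gravity of a cloud scatters its bosons, and this can dominate the evolution \cite{BGSW,FR}. We now check by power counting that it does not destabilize the state $N^*$ when $m\ge4$. This check is to second order in the $q_i$, and is not part of the proof above.

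In a process $j+k\to i+X$, the boson $X$ either escapes or crosses the horizon. The perturbing potential is of order $q\mu\alpha^2$, so the two possibilities give rates of order
\begin{equation}
q_jq_k\,\mu\alpha^2\qquad\text{and}\qquad q_jq_k\,\mu\alpha^{4l_X+5}\left(\frac{\mu\alpha^2}{\Delta E}\right)^2 .
\end{equation}
Here $\Delta E$ is the detuning of $X$ from a bound level. The second process runs backwards if $X$ is superradiant. We assume that the fine structure has no accidental cancellation, so that $\Delta E\gtrsim\mu\alpha^4$ for the processes below. With $j,k\in\{u,d\}$, an empty level $i$ can be fed in three ways.

The first is $j+k\to i+X$ with $X$ escaping. Energy conservation requires $2n^2<(m+1)^2$, and hence $l\le m-2$. The rate is $O(\mu\alpha^{8m-14})$, which is negligible against the loss, of order $\mu\alpha^{4m-3}$ or more.

The other two are $j+k\to i+X$ with $X$ absorbed, and the reverse of $j+i\to k+X$ with $X$ superradiant. In both, angular momentum conservation gives $m_i\ge m-1$ and $l\le2m+l_X$. It also gives $l_X\ge m-1$ if $m_i=m-1$. The last estimate in Eq.~\eqref{drain} holds for $m_i=m-1$ as well, by the same calculation. The results of Sec.~\ref{gain} then give $\lambda_i\gtrsim\mu\alpha^{6m-5+2l_X}$ in every case. The feeding rate is $O(\mu\alpha^{8m-15+4l_X})$, so
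\begin{equation}
\frac{\text{feeding rate}}{\lambda_i}=O\big(\alpha^{2m-10+2l_X}\big).
\end{equation}

This tends to zero except possibly for $m=4,5$ with $l_X\le1$, where $X$ is absorbed. There the ratio is in fact smaller by $\alpha^4$, and so is $O(\alpha^{2m-6})$. If $j$ or $k$ is $d$, this is because $q_d^*/q_u^*\sim\alpha^4$. If $j=k=u$, it is because $\Delta E\sim\mu\alpha^2$, since $2/(m+1)^2=1/n^2+1/n_X^2$ has no solution with $n>m+1$ for $m=4,5$. Processes among $u$ and $d$ alone have $l_X\ge m-2$, and their rates are $O(\mu\alpha^{12m-23})$, much less than $\Gamma$. For $m=3$ the process $u+u\to i+X$ with $l_X=0$ is marginal, and we draw no conclusion.

Two further effects are harmless. Annihilation into gravitons \cite{YK} only removes bosons, and for $u$ and $d$ it is much slower than $\Gamma$. The exchange of gravitons with the horizon corrects the rates between shells by a relative amount $O(a_*\alpha^5)$ \cite{TMT}. Within a shell it has a rate $O(q_u^*a_*\mu\alpha^{12})$, which is comparable to $\lambda_i$ only in the multiplet of $u$. There the tidal torque of the hole raises $m_i$, and so moves bosons towards $u$.

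\section{Discussion}

A black hole can act as a graviton laser, pumped by its own spin. The horizon is essential at both ends of the cycle, since it fills the upper level and empties the lower one. The coefficients in Eqs.~\eqref{threshold}--\eqref{spindown} for the first few values of $m$ are
\begin{center}
\begin{tabular}{c|ccc}
$m$ & $a_m$ & $c_{m-1}/a_m$ & $c_mc_{m-1}/4a_m$\\ \hline
3 & $\ 5.5\times10^{-7}\ $ & $\ 2.6\times10^{2}\ $ & $\ 2.1\times10^{-6}\ $\\
4 & $8.1\times10^{-8}$ & $0.38$ & $2.3\times10^{-13}$\\
5 & $1.6\times10^{-8}$ & $1.5\times10^{-4}$ & $3.1\times10^{-21}$\\
6 & $4.2\times10^{-9}$ & $2.0\times10^{-8}$ & $7.6\times10^{-30}$
\end{tabular}
\end{center}

These results change the picture of \cite{LCL} in two ways. The $|433\rangle$ cloud, which cannot lase on a mass quadrupole line, reaches the threshold \eqref{threshold} before it saturates if $\alpha\lesssim0.05$. The $|544\rangle$ cloud, for its part, does not reach the saturated state from which a single large pulse would start. At the benchmark of that paper, $\alpha=0.28$ and $M=10^{-4}M_\odot$, the assumed mass fraction is $6.5\times10^{-3}$. Equation~\eqref{threshold} gives at most $4\times10^{-6}$, and Eq.~\eqref{spindown} gives $\tau\approx2\times10^{11}$ years. In that model, which omits two-body scattering, such a hole would still be lasing today.

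Our statements are asymptotic, and we have not determined how small $\alpha$ must be. The decay rates in Eq.~\eqref{drain} have very small prefactors at large $l$. We therefore expect two-body scattering to be important, and probably dominant, for $m=4$ and $5$ at the couplings of astrophysical interest, and we make no claim that the line is observable. That question calls for the relativistic rates and the scattering coefficients at finite $\alpha$. Any such evolution should keep the absorbed level $d$ as a dynamical variable, since it is this level that lases first.

\end{document}
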